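\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=green!60!black]{hyperref}
\usepackage{xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\BR}{\mathsf{BR}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rob}{\widehat{S}}

\title{Bayesian Persuasion with Independent Payoffs\\ beyond the Revelation Principle}
\author{Claude}
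\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bayesian persuasion when the payoffs of $n$ actions, or of $n$ receivers, are independent, so that there are exponentially many states. If the receiver only approximately best responds, a near-optimal scheme may need exponentially many signals as well. We give an efficient polynomial-time approximation scheme, with arbitrarily small slack in the posteriors, for \emph{every} objective that treats the posterior expected payoffs anonymously. The marginals may all be different, and may depend on a common factor with boundedly many values. The result covers approximate best response, quantal response, public persuasion of voters and position auctions. It rests on a structural theorem that takes the place of the revelation principle: after one preliminary signal, the sender only has to solve a persuasion problem with a bounded number of states. On the negative side, under approximate best response a general prior given by a sampling oracle requires $2^{\Omega(n)}$ samples, even with constant slack. Polynomially many samples are known to suffice in the classical model.
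\end{abstract}

\section{Introduction}

In Bayesian persuasion \citep{KG}, an informed sender commits to a way of disclosing information in order to steer the decision of a receiver. Often the receiver faces many alternatives, each with its own uncertainty. An example shows what changes when such a receiver is not a perfect optimizer.

\begin{example}\label{ex}
A platform lists $n$ new contractors, each independently reliable with probability $1/2$, and one established contractor who is known to be reliable. A customer hires one of them. Both the platform and the customer get utility $1$ if the hire is reliable, and $0$ otherwise. The platform knows who is reliable.

If the customer optimizes exactly, the platform can stay silent. Suppose instead that the customer may settle for anyone whose expected utility is less than $2/3$ below the best. Silence now guarantees only $1/2$. Recommending a good contractor does not solve the problem, since the others remain tempting. Every contractor must be shown to be either good enough to be harmless or bad enough to be ignored. So the platform has to say something about all of them at once.
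\end{example}

Here the interests are aligned and full disclosure is optimal. Once commissions and qualities vary from one contractor to another, the best scheme is far from obvious. The instance has a short description, but it has exponentially many states, and we will see that it needs exponentially many signals.

Existing algorithms handle one of these two difficulties at a time. Dughmi and Xu \citep{DX16} allow exponentially many states, but use the revelation principle to work with $n$ signals. Yang and Zhang \citep{YZ} show that this principle fails under approximate best response. They give algorithms that do without it, but these read the states one by one. The general algorithms for public signaling to many receivers \citep{Cheng,Xu,CCG} also read the states one by one. On a product prior, they all take exponential time. This leads to our main question: can the sender act almost optimally in polynomial time when neither the states nor the signals can be listed?

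\subsection{Our Results and Techniques}

\paragraph{An approximation scheme for all anonymous objectives.}
Consider $n$ components, which may be actions or receivers, with payoff vectors in $[0,1]^d$. The payoffs are independent given a common factor with $m$ values. The sender's utility may be any function of the posterior expected payoffs that ignores the names of the components. It may be discontinuous, and it may depend on exact counts. For fixed $d$, $m$ and $\eps$, we implement in polynomial time a scheme that loses at most $\eps$ in utility and misses each posterior target by at most $\eps$ (Theorem~\ref{thm:main}). The degree of the polynomial, in terms of the input size, is an absolute constant.

\paragraph{A replacement for the revelation principle.}
The sender first announces a random partition of the components into boundedly many classes. Given this announcement, the components of a class are essentially identically distributed. The small classes form a \emph{core} of bounded size, and the composition of a large class is predictable. The sender then solves a persuasion problem about the core and the common factor only. Finally, she attaches to each component a label that describes its posterior.

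The difficulty is to show that the announcement costs nothing. Rounding the marginals additively is not allowed, since a payoff with probability $1/n$ under each of $n$ actions can decide the outcome. Rounding them multiplicatively leaves a number of classes that grows with $n$. Nor can one simply merge the rare payoffs, since a posterior may mix several payoffs that are rare at different scales. We sort the probabilities of each component into scales, shrink the gaps between the scales to a constant, and write the original marginal as a mixture of the resulting laws. We then show that any scheme can be moved onto the new classes without changing its counts.

\paragraph{Consequences.}
For approximate best response with $n$ independent actions, we obtain in time $f(\eps)\cdot\poly(|I|)$ a scheme $\varphi$ with
\[
\rob_\delta(\varphi)\ \ge\ \rob^\star_{\delta+\eps}-\eps .
\]
Here $|I|$ is the input size, $\rob_\delta$ is the robust utility at tolerance $\delta$, and $\rob^\star_\delta$ is its optimum. For a logit receiver, and for every Lipschitz anonymous objective, we obtain approximation schemes with no slack at all. For public persuasion of voters we obtain a bicriteria scheme under every anonymous rule. To our knowledge, no polynomial-time approximation scheme was known for any of these problems under product priors.

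\paragraph{Hardness of the black-box model.}
In the classical model, independence is not needed for approximation: polynomially many samples from an arbitrary prior suffice \citep{DX16}. We show that this fails under approximate best response. Every scheme needs $2^{\Omega(n)}$ samples, even with constant loss, constant slack and unlimited computation (Theorem~\ref{thm:lb}). With independent actions, $O_\eps(n)$ samples suffice (Proposition~\ref{prop:samples}).

Our function $f$ is very large, and we have not tried to optimize it. The slack in $\delta$ is harmless for most values of $\delta$ (Corollary~\ref{cor:robust}). We do not know whether it can be removed for all values.

\subsection{Related Works}

\paragraph{Persuasion with many states.}
For an exactly best-responding receiver, Dughmi and Xu \citep{DX16} give an exact algorithm for i.i.d.\ actions, show that the value is \#P-hard to compute for independent actions, and give a bicriteria FPTAS for black-box priors. Gradwohl et al.\ \citep{GHHS} study symmetric and independent instances with few signals. Badanidiyuru et al.\ \citep{BBX} handle exponentially many states in second-price auctions with known valuations, where polynomially many signals suffice. Jia et al.\ \citep{JWX} compare joint and coordinatewise disclosure about a sum of independent variables.

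\paragraph{Robust and behavioral receivers.}
We use the model of Yang and Zhang \citep{YZ}. For explicitly listed states they give exact algorithms when there are few states or few actions, prove NP-hardness in general, and give a QPTAS. Approximate best response is also studied by Chen and Lin \citep{CL} and, in Stackelberg games, by Gan et al.\ \citep{Gan}. Feng et al.\ \citep{FHT} study quantal response.

\paragraph{Public signaling.}
Public persuasion of voters was studied by Alonso and C\^amara \citep{AC}, and public signaling is hard to approximate without slack \citep{DX17}. With explicitly listed states, approximation schemes are known for Lipschitz noise-stable objectives \citep{Cheng}, and bicriteria schemes for submodular objectives \citep{Xu}. Castiglioni et al.\ \citep{CCG} give a quasi-polynomial bicriteria algorithm, and prove that quasi-polynomial time is needed for voting under the Exponential Time Hypothesis. An explicit state is a special case of our common factor, so some restriction on $m$ is to be expected.

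\paragraph{Techniques.}
Using the symmetry of identically distributed coordinates follows Daskalakis and Weinberg \citep{DW}. Kothari et al.\ \citep{Kothari} round independent items into polylogarithmically many classes to obtain a QPTAS in mechanism design. Our first rounding step is of this kind. The distinction between a small core and a predictable bulk recalls the covers of Daskalakis and Papadimitriou \citep{DP} for anonymous games. Our lower bound uses the idea that two parties holding weakly correlated strings rarely agree on a long key \citep{Wit,BM}.

\section{Preliminaries}

\subsection{Priors and signaling schemes}

There are $n$ \emph{components}. Component $a\in[n]$ has a payoff vector $\theta_a\in[0,1]^d$. A \emph{common factor} $z$ takes values in a set $Z$ of size $m$, and $\theta_1,\dots,\theta_n$ are independent given $z$. The input lists the law of $z$ and the finitely supported conditional law of each $\theta_a$, in rational numbers. Independent payoffs are the case $m=1$.

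The \emph{state} is $(z,\theta_1,\dots,\theta_n)$. A \emph{signaling scheme} $\varphi$ is a randomized map from states to a finite set of public signals. A signal $\sigma$ induces the \emph{posterior profile}
\[
X=(X_1,\dots,X_n),\qquad X_a=\E[\theta_a\mid\sigma].
\]
An algorithm \emph{implements} $\varphi$ if it samples $\sigma$ when given the input and the state. It may flip coins of rational bias. All distances between payoff vectors are in the $\ell_\infty$ norm.

\subsection{Approximate best response}

Here the components are the actions of one receiver, and $\theta_a$ consists of the sender's and the receiver's utility for action $a$. Write $X_a=(s_a,r_a)$. Following \citep{YZ}, for $\delta>0$ let
\[
\BR_\delta(X)=\Big\{a:\ r_a>\max_b r_b-\delta\Big\},\qquad
\rob_\delta(\varphi)=\E\Big[\min_{a\in\BR_\delta(X)}s_a\Big],\qquad
\rob^\star_\delta=\sup_\varphi\rob_\delta(\varphi).
\]

\subsection{Anonymous objectives}

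\begin{definition}[Anonymous objective]\label{def:anon}
An anonymous objective consists of closed \emph{regions} $T_1,\dots,T_J\subseteq[0,1]^d$ and a list of \emph{count vectors} $h\in\mathbb Z_{\ge0}^J$ with $\sum_t h_t=n$, each with a reward $v(h)\in[0,1]$. A profile $X$ \emph{meets $h$ with slack $\alpha$} if the components can be assigned to regions so that $T_t$ receives exactly $h_t$ of them, and each $X_a$ is within $\alpha$ of its region. Let $F_\alpha(X)$ be the largest reward of a listed vector that $X$ meets with slack $\alpha$, or $0$ if there is none. Let $\OPT=\sup_\varphi\E[F_0(X)]$.
\end{definition}

Regions may overlap and need not be convex. We assume only that one can test in polynomial time whether a point is within a given distance of a region, as one can for unions of polytopes. The input size $|I|$ includes the prior and the list.

\section{Warmup: exponentially many signals are necessary}

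We first check that no small signal space can replace the direct recommendations of the classical model.

\begin{proposition}
In Example~\ref{ex}, $\rob^\star_\delta=1$ for all $\delta\le1$, and every scheme with $\rob_{2/3}(\varphi)\ge5/6$ uses at least $\frac12e^{n/18}$ signals.
\end{proposition}

\begin{proof}
Full disclosure gives utility $1$. Let $b_a\in\{0,1\}$ indicate that new contractor $a$ is reliable. If $\rob_{2/3}(\varphi)\ge5/6$, the signals with worst-case utility at least $2/3$ have total probability at least $1/2$. For such a signal $\sigma$, no $\E[b_a\mid\sigma]$ lies in $(1/3,2/3)$. So for a suitable choice of signs, $Y=\sum_a\pm(b_a-\frac12)$ has $\E[Y\mid\sigma]\ge n/6$. By Jensen's inequality and Hoeffding's lemma,
$\Pr[\sigma]\,e^{n/9}\le\E[e^{2Y/3}]\le e^{n/18}$. Hence $\Pr[\sigma]\le e^{-n/18}$.
\end{proof}

\section{Approximation scheme for anonymous objectives}

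In this section we prove our main result.

\begin{theorem}\label{thm:main}
There is a computable function $f$ such that, for every instance $I$ and every $\eps\in(0,1)$, one can implement in time $f(d,m,J,\eps)\cdot\poly(|I|)$ a signaling scheme with
\[
\E[F_\eps(X)]\ \ge\ \OPT-\eps .
\]
Moreover, the bound holds even if the sender is paid only when a count vector and an assignment named in the signal are valid with slack $\eps$.
\end{theorem}

\paragraph{Parameters.}
Assume that $1/\eps$ is an integer. The \emph{type} $\tau_a$ of component $a$ is $\theta_a$ rounded down to the grid $\Theta$ of mesh $\eps/4$. Put
\[
\Omega=Z\times\Theta,\qquad k=|\Omega|,\qquad \omega_a=(z,\tau_a),\qquad \beta=\frac{\eps}{36k}.
\]
Call $\omega\in\Omega$ \emph{live} if its first coordinate is the realized $z$. A quantity is \emph{bounded} if it is at most a computable function of $d,m,J,\eps$.

We also use a small parameter $\eta$, an integer power of $1-\beta$ with $2k\eta\le\beta$. We write $o(1)$ for a quantity that is at most $C\eta^{1/4}\log^k(1/\eta)$, with $C$ bounded and independent of $\eta$. These quantities tend to $0$ with $\eta$, uniformly in $n$ and in the prior. We choose $\eta$, as a function of $d,m,J,\eps$, so that all inequalities claimed for small $\eta$ hold and the final $o(1)$ loss is at most $\eps$.

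\subsection{Reduction to boundedly many classes}

\paragraph{Blocks and groups.}
Let $P_a(z,\tau)=\Pr[\tau_a=\tau\mid z]$. Obtain $\bar P_a$ by rounding each nonzero entry down to a power of $1-\beta$. Sort the nonzero entries of $\bar P_a$ in decreasing order, and cut the list wherever an entry is less than $\eta^2$ times its predecessor. This splits the support into \emph{blocks} $B_1,\dots,B_L\subseteq\Omega$. Rescale the blocks after the first so that the ratio at each cut becomes exactly $\eta$, and call the resulting vector $u$. Thus
\begin{equation}\label{eq:w}
\bar P_a(\omega)=w_{a,j}\,u(\omega)\quad\text{for }\omega\in B_j,
\qquad w_{a,1}=1,\qquad w_{a,j+1}\le\eta\,w_{a,j}.
\end{equation}
Set $w_{a,L+1}=0$, and $u=0$ outside the blocks.

Components with the same $u$ and the same blocks form a \emph{group}. The nonzero entries of $u$ are powers of $1-\beta$ in $[\eta^{2k},1]$. So the number of groups is at most
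\[
\big(k\,(2+2k\beta^{-1}\ln(1/\eta))\big)^k .
\]
This bound is polylogarithmic in $1/\eta$. It lets us take union bounds over all groups, blocks and $\omega\in\Omega$ for events of probability $O(\eta^{1/4})$.

\paragraph{Classes.}
Fix a group $G$. Let $W_j=\sum_{a\in G}w_{a,j}$ and $U_j=\max_{\omega\in B_j}u(\omega)$. Level $1$ is always \emph{active}. A level $j\ge2$ is active if $W_jU_j\ge\eta^{1/4}$. Every $\omega$ in a block before $B_j$ has $u(\omega)\ge U_j/\eta$. Therefore
\begin{equation}\label{eq:big}
W_j\ \ge\ W_j\,u(\omega)\ \ge\ \eta^{-3/4}
\qquad\text{for active } j\ge2 \text{ and } \omega\in B_1\cup\dots\cup B_{j-1}.
\end{equation}
For each active level $j$ there is a \emph{class} $c=(G,j)$. The class sizes are
\[
N_{G,j}=\lfloor(1-2\beta)W_j\rfloor\quad(j\ge2),\qquad N_{G,1}=|G|-\sum_{\text{active } j\ge2}N_{G,j}.
\]
By \eqref{eq:w} and \eqref{eq:big}, we have $\sum_{j\ge2}W_j\le2\eta|G|\le\beta|G|$, and $N_{G,j}\ge(1-3\beta)W_j$ for active $j\ge2$.

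For every level $j$, let $\pi_{G,j}$ equal $(1-\beta)u$ on $B_1\cup\dots\cup B_j$, and $0$ elsewhere. For every $z$, the entries $\pi_{G,j}(z,\cdot)$ sum to at most $(1-\beta)(1+k\eta)\le1$. We view $\pi_{G,j}(z,\cdot)$ as a distribution on $\Theta\cup\{\bot\}$, where the \emph{blank} $\bot$ takes the remaining mass.

\begin{lemma}[Homogenization]\label{lem:hom}
Given the state, one can efficiently sample an event $\cE_1$, a partition of each group into its classes with the sizes above, and \emph{visible types} $\tilde\tau_a\in\Theta\cup\{\bot\}$, such that:
\begin{enumerate}
\item[(a)] Conditional on the partition and on whether $\cE_1$ holds, $z$ has its prior law. Given $z$ as well, the visible types are independent, with law $\pi_c(z,\cdot)$ in class $c$.
\item[(b)] $\Pr[\cE_1]=1-o(1)$, and on $\cE_1$ we have $\tilde\tau_a\in\{\tau_a,\bot\}$ for all $a$.
\item[(c)] Fix a state in which $a\in G$ has $\omega_a\in B_j$, with $j$ active. Call $a$ \emph{retained} if $\cE_1$ holds, $a$ is placed in class $(G,j)$, and $\tilde\tau_a=\tau_a$. Then
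\[
\Pr[a\text{ is retained}\mid\text{state}]\ \ge\ 1-7\beta-\Pr[\neg\cE_1\mid\text{state}].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in G$, put $\lambda_{a,j}=w_{a,j}-w_{a,j+1}$. These numbers sum to $1$, and by \eqref{eq:w},
\[
\sum_j\lambda_{a,j}\,\pi_{G,j}(\omega)=(1-\beta)\bar P_a(\omega)\le P_a(\omega).
\]
Treat each component independently. With probability $\lambda_{a,j}\pi_{G,j}(\omega_a)/P_a(\omega_a)$, give $a$ the \emph{flag} $j$ and set $\tilde\tau_a=\tau_a$. With the remaining probability, set $\tilde\tau_a=\bot$ and draw the flag $j$ with probability proportional to $\lambda_{a,j}\pi_{G,j}(z,\bot)$. Given $z$, the pair of flag and visible type then has law $\lambda_{a,j}\pi_{G,j}(z,\cdot)$. So the flags are independent of each other and of $z$. Given the flags and $z$, the visible types are independent, with the laws indicated by the flags.

Let $\cE_1$ be the event that, for every $G$ and every active $j\ge2$, the number of flags $j$ in $G$ lies between $N_{G,j}$ and $(1+\beta)W_j$. This number has mean in $[(1-\eta)W_j,W_j]$ and variance at most $W_j$. Chebyshev's inequality and \eqref{eq:big} give $\Pr[\neg\cE_1]=o(1)$.

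On $\cE_1$, form each class $(G,j)$ with $j\ge2$ by choosing $N_{G,j}$ components of $G$ with flag $j$, uniformly at random. Put all other components of $G$ in class $(G,1)$, and blank those of their visible types for which $(z,\tilde\tau_a)\notin B_1$. This turns each law $\pi_{G,j}$ into $\pi_{G,1}$. If $\cE_1$ fails, take any fixed partition with the right sizes and draw fresh visible types from $\pi_c(z,\cdot)$. This proves (a) and (b).

For (c), the probability that $a$ gets flag $j$ and keeps its type is at least $(1-\eta)(1-\beta)^2\ge1-3\beta$. Given the flags and $\cE_1$, it is then placed in class $(G,j)$ with probability at least $(1-3\beta)/(1+\beta)\ge1-4\beta$ if $j\ge2$, and with certainty if $j=1$.
\end{proof}

\paragraph{The core and the summary.}
Let $K_c(\omega)$ be the number of components of class $c$ with $(z,\tilde\tau_a)=\omega$. Call $c$ \emph{small} if $N_c\le\eta^{-2k-1}$, and \emph{large} otherwise. The small classes form the \emph{core}, which has bounded size. The \emph{summary}
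\[
\xi=\big(z,\ (K_c)_{c\text{ small}}\big)
\]
ranges over a set $\Xi$ of bounded size, and Lemma~\ref{lem:hom}(a) gives its law explicitly. Define the \emph{supply}, which is a function of $\xi$, by
\[
Q_c(\omega)=\begin{cases}
K_c(\omega)& c\text{ small},\\
(1-\beta)N_c\,\pi_c(\omega)\cdot\mathbf 1[\omega\text{ live}]& c\text{ large}.
\end{cases}
\]
Let $\cE_2$ be the event that
\begin{equation}\label{eq:supply}
(1-2\beta)K_c(\omega)\le Q_c(\omega)\le K_c(\omega)\qquad\text{for all }c,\omega.
\end{equation}
For large $c$ and live $\omega$, the count $K_c(\omega)$ is binomial given $z$, and its mean is either $0$ or at least $(1-\beta)/\eta$. So $\Pr[\neg\cE_2]=o(1)$ by Chebyshev's inequality.

\subsection{LP formulation}

A \emph{label} is a pair $\ell=(t_\ell,q_\ell)$, where $t_\ell\in[J]$ and $q_\ell\in(\beta\mathbb Z_{\ge0})^\Omega$ has total mass in $[1-k\beta,1]$. We require the point $\bar q_\ell=\sum_{z,\tau}q_\ell(z,\tau)\,\tau$ to be within $\eps/4+k\beta$ of $T_{t_\ell}$. The size of the set $\mathcal L$ of labels is bounded independently of $\eta$.

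\begin{claim}\label{cl:label}
Let $\mu$ be the posterior law of $\omega_a$ given a signal.
\begin{enumerate}
\item[(a)] If $X_a\in T_t$ and $q$ is $\mu$ rounded down to multiples of $\beta$, then $(t,q)$ is a label.
\item[(b)] If $\ell$ is a label and $\mu(\omega)\ge q_\ell(\omega)-16\beta$ for all $\omega$, then $X_a$ is within $\eps$ of $T_{t_\ell}$.
\end{enumerate}
\end{claim}

\begin{proof}
The posterior mean of $\tau_a$ is within $\eps/4$ of $X_a$. In (a), it is also within $k\beta$ of $\bar q$. In (b), we have $\sum_\omega(q_\ell-\mu)_+\le16k\beta$ and hence $\sum_\omega(\mu-q_\ell)_+\le17k\beta$. So the posterior mean of $\tau_a$ is within $17k\beta$ of $\bar q_\ell$, and the total distance is at most $\eps/2+18k\beta=\eps$.
\end{proof}

\begin{definition}[Plans]
A \emph{plan} is a listed count vector $h$ together with integers $n_{c,\ell}\ge0$ such that $\sum_\ell n_{c,\ell}=N_c$ for each class $c$, and $\sum_c\sum_{\ell:\,t_\ell=t}n_{c,\ell}=h_t$ for each $t$. A vector $\rho\in\mathbb R_{\ge0}^\Xi$ \emph{supports} the plan with error $\alpha$ if there are numbers $x_{c,\ell,\omega}(\xi)\ge0$ with
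\begin{align}
\textstyle\sum_\omega x_{c,\ell,\omega}(\xi)&\le n_{c,\ell}&&\forall c,\ell,\xi,\label{eq:row}\\
\textstyle\sum_\ell x_{c,\ell,\omega}(\xi)&\le Q_c(\omega)&&\forall c,\omega,\xi,\label{eq:col}\\
\textstyle\sum_\xi\rho(\xi)\,x_{c,\ell,\omega}(\xi)&\ge n_{c,\ell}\,\big(q_\ell(\omega)-\alpha\big)&&\forall c,\ell,\omega.\label{eq:post}
\end{align}
\end{definition}

Here $\rho$ plays the role of a posterior on summaries. The number $x_{c,\ell,\omega}(\xi)$ says how many components of class $c$ and kind $\omega$ should receive label $\ell$.

Let $\mathcal P$ be the set of vectors in $\mathbb R_{\ge0}^\Xi$ whose entries are multiples of $\beta/|\Xi|$ and whose total mass is in $[1-\beta,1]$. Its size is bounded. For $\rho\in\mathcal P$, let $\val(\rho)$ be the largest reward of a plan that $\rho$ supports with error $15\beta$, or $0$ if there is none. Our linear program is
\begin{equation}\label{eq:lp}
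\max_{y\ge0}\ \sum_{\rho\in\mathcal P}y_\rho\,\val(\rho)
\qquad\text{subject to}\qquad
\sum_\rho y_\rho=1,\qquad \sum_\rho y_\rho\,\rho(\xi)\le\Pr[\xi]\quad\forall\xi\in\Xi .
\end{equation}

\subsection{Structural properties}

The next lemma is the heart of the proof. It shows that announcing the classes and attending only to the summary loses almost nothing.

\begin{lemma}\label{lem:struct}
The value of \eqref{eq:lp} is at least $\OPT-o(1)$.
\end{lemma}

\begin{proof}
Fix any scheme for the original instance, with signal $\sigma$. Run it alongside the procedure of Lemma~\ref{lem:hom}, independently given the state. We show that for most $\sigma$, the posterior of $\xi$ given $\sigma$ supports a plan of reward $F_0(X(\sigma))$.

\textbf{Step 1: labels and counts.}
For each $\sigma$ with $F_0(X(\sigma))>0$, fix a best count vector $h$ and an assignment that meets it. Claim~\ref{cl:label}(a) gives each component a label $\ell_a$. Let $n_{G,\ell}$ be the number of components of $G$ with label $\ell$. Let $K_G(\omega)$ be the number with $\omega_a=\omega$. Let $x_{G,\ell,\omega}$ be the number with both properties if $q_\ell(\omega)>0$, and $0$ otherwise. Then
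\begin{equation}\label{eq:group}
\sum_\omega x_{G,\ell,\omega}\le n_{G,\ell},\qquad
\sum_\ell x_{G,\ell,\omega}\le K_G(\omega),\qquad
\E[x_{G,\ell,\omega}\mid\sigma]\ge n_{G,\ell}\,q_\ell(\omega).
\end{equation}
The support of a label used in $G$ is nonempty and lies in the blocks of $G$. Define its \emph{depth} as the index of the last block that it meets. Let $D_{G,j}$ be the number of components of $G$ whose label has depth $j$. This is a function of $\sigma$, which we set to $0$ when $F_0(X(\sigma))=0$.

\textbf{Step 2: deep labels are rare.}
A component with a label of depth $j$ has posterior probability at least $\beta$ on $B_j$. Hence
\[
\beta\,\E[D_{G,j}]\le\sum_{a\in G}\Pr[\omega_a\in B_j]\le\sum_{a\in G}\sum_{\omega\in B_j}P_a(\omega)\le2k\,W_jU_j .
\]
By Markov's inequality, with probability $1-o(1)$,
\begin{equation}\label{eq:deep}
D_{G,j}<\eta^{-1/4}\,W_jU_j\qquad\text{for all }G\text{ and all }j\ge2 .
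\end{equation}
If \eqref{eq:deep} holds, then $D_{G,j}=0$ for inactive $j$. For active $j\ge2$ it gives
\begin{equation}\label{eq:deep2}
D_{G,j}\le\eta^{3/4}\,W_j\,u(\omega)\qquad\text{for all }\omega\in B_1\cup\dots\cup B_{j-1},
\end{equation}
and in particular $D_{G,j}\le N_{G,j}$.

Let $\cE_3$ be the event that the following hold for every $G$, every active $j\ge2$, and every live $\omega\in B_1\cup\dots\cup B_{j-1}$:
\begin{equation}\label{eq:conc}
K_{(G,j)}(\omega)\ge(1-5\beta)\,W_j\,u(\omega),
\qquad\text{and}\qquad
K_G(\omega)\le(1+3\beta)\,|G|\,u(\omega)\ \text{ if }\omega\in B_1 .
\end{equation}
Given $z$, both counts are sums of independent indicators. The first has mean between $(1-4\beta)W_ju(\omega)$ and $W_ju(\omega)$. The second has mean at most $(1+2\beta)|G|u(\omega)$. Since $|G|\ge W_j$, Chebyshev's inequality and \eqref{eq:big} give $\Pr[\neg\cE_3]=o(1)$.

Let $\cE=\cE_1\cap\cE_2\cap\cE_3$. Call $\sigma$ \emph{good} if it satisfies \eqref{eq:deep} and $\Pr[\neg\cE\mid\sigma]\le\beta$. By Markov's inequality, $\sigma$ is good with probability $1-o(1)$. Fix a good $\sigma$ with $F_0(X(\sigma))>0$.

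\textbf{Step 3: the plan.}
In each group $G$, give all labels of depth $j\ge2$ to class $(G,j)$. Class $c$ then has some number $e_c\ge0$ of free places. The free places in $G$ total $n'$, the number of components with labels of depth $1$, and $n'\ge(1-\beta)|G|$.

Consider the matrix with entries $n_{G,\ell}\,e_c/n'$, indexed by the classes $c$ of $G$ and the labels $\ell$ of depth $1$. Its row and column sums are integers. By integrality of network flows, its entries can be rounded up or down to integers $n_{c,\ell}$ with the same sums. This defines a plan with count vector $h$, and the plan depends only on $\sigma$.

\textbf{Step 4: the plan is supported.}
For a class $c$ of $G$, define the \emph{demands}, and scale them down to fit the supply:
\[
g_{c,\ell,\omega}=\frac{n_{c,\ell}}{n_{G,\ell}}\,x_{G,\ell,\omega},\qquad
Y_c(\omega)=\sum_\ell g_{c,\ell,\omega},\qquad
x'_{c,\ell,\omega}=g_{c,\ell,\omega}\cdot\min\Big\{1,\frac{Q_c(\omega)}{Y_c(\omega)}\Big\}.
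\]
A term with a zero denominator is read as $0$. By \eqref{eq:group}, we have $\sum_\omega g_{c,\ell,\omega}\le n_{c,\ell}$ and $\E[g_{c,\ell,\omega}\mid\sigma]\ge n_{c,\ell}q_\ell(\omega)$. So $x'$ always satisfies \eqref{eq:row} and \eqref{eq:col}. We claim that
\begin{equation}\label{eq:goal}
\E[x'_{c,\ell,\omega}\mid\sigma]\ \ge\ n_{c,\ell}\,\big(q_\ell(\omega)-14\beta\big).
\end{equation}
Let $c=(G,j)$. This class receives only labels of depth $1$ or $j$. So \eqref{eq:goal} is trivial unless $\omega\in B_1\cup\dots\cup B_j$. Two cases remain.

\emph{Case 1: $\omega\in B_j$.}
We have $Y_c(\omega)\le K_G(\omega)$, and all demands vanish if $K_G(\omega)=0$. Otherwise, let $R\in[0,1]$ be the fraction of the $K_G(\omega)$ components with $\omega_a=\omega$ that are retained. Then $K_c(\omega)\ge R\,K_G(\omega)$, and \eqref{eq:supply} gives
\[
x'_{c,\ell,\omega}\ \ge\ g_{c,\ell,\omega}\,\big(R-2\beta-\mathbf 1[\neg\cE_2]\big).
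\]
Condition on the state and on $\sigma$. This fixes $g_{c,\ell,\omega}$, and Lemma~\ref{lem:hom}(c) bounds the mean of $R$. Now average over the state and use $g_{c,\ell,\omega}\le n_{c,\ell}$. We get
\[
\E[g_{c,\ell,\omega}-x'_{c,\ell,\omega}\mid\sigma]
\le n_{c,\ell}\big(9\beta+\Pr[\neg\cE_1\mid\sigma]+\Pr[\neg\cE_2\mid\sigma]\big)\le11\beta\,n_{c,\ell}.
\]

\emph{Case 2: $j\ge2$ and $\omega$ lies in an earlier block.}
All demands vanish unless $\omega$ is live. Suppose that $\omega$ is live and $\cE$ holds, and put $V=W_ju(\omega)\ge\eta^{-3/4}$. Labels of depth $j$ contribute at most $D_{G,j}\le\eta^{3/4}V$ to $Y_c(\omega)$, by \eqref{eq:deep2}. Labels of depth $1$ contribute only if $\omega\in B_1$. By \eqref{eq:group} and \eqref{eq:conc}, they then contribute at most
\[
\sum_{\ell:\,n_{G,\ell}>0}\Big(\frac{e_c}{n'}+\frac1{n_{G,\ell}}\Big)x_{G,\ell,\omega}
\le\frac{W_j}{(1-\beta)|G|}\,K_G(\omega)+|\mathcal L|
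\le(1+5\beta)V+|\mathcal L| .
\]
So $Y_c(\omega)\le(1+6\beta)V$ for small $\eta$. On the other hand, \eqref{eq:supply} and \eqref{eq:conc} give $Q_c(\omega)\ge(1-7\beta)V$. Therefore $x'_{c,\ell,\omega}\ge(1-13\beta)g_{c,\ell,\omega}$ on $\cE$. Since $\Pr[\neg\cE\mid\sigma]\le\beta$, this proves \eqref{eq:goal}.

\textbf{Step 5: a solution of the LP.}
Put $x_{c,\ell,\omega}(\xi)=\E[x'_{c,\ell,\omega}\mid\sigma,\xi]$, and put $x(\xi)=0$ if $\Pr[\xi\mid\sigma]=0$. The supply depends only on $\xi$, so \eqref{eq:row} and \eqref{eq:col} still hold. By \eqref{eq:goal}, the posterior of $\xi$ given $\sigma$ supports the plan with error $14\beta$.

For every signal $\sigma$, good or not, round the posterior of $\xi$ down to a vector $\rho_\sigma\in\mathcal P$. This removes mass at most $\beta$, so it adds at most $\beta$ to the error. Thus $\val(\rho_\sigma)\ge F_0(X(\sigma))$ for every good $\sigma$. The weights $y_\rho=\Pr[\rho_\sigma=\rho]$ are feasible for \eqref{eq:lp}, and their value is at least $\E[F_0(X)]-o(1)$.
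\end{proof}

\subsection{Algorithm}

For fixed $\rho$ and $h$, the existence of a supported plan is a mixed integer linear program with boundedly many variables. Lenstra's algorithm \citep{Len} solves such a program in time polynomial in its length, times a function of the number of variables. So we can compute every $\val(\rho)$, with a best plan and its numbers $x$, and then an optimal solution $y$ of \eqref{eq:lp}.

The slack $\Pr[\xi]-\sum_\rho y_\rho\rho(\xi)$ has the same total mass as is missing, on average, from the vectors $\rho$. Distributing it among them gives probability vectors $\rho^+\ge\rho$ with $\sum_\rho y_\rho\rho^+(\xi)=\Pr[\xi]$. Given the state, the scheme proceeds as follows.

\begin{enumerate}
\item Run the procedure of Lemma~\ref{lem:hom}. If $\cE_1$ fails, announce this and stop. Otherwise announce the partition.
\item Compute $\xi$. Draw $\rho$ with probability $y_\rho\rho^+(\xi)/\Pr[\xi]$ and announce it. If $\val(\rho)=0$, stop. Otherwise take the plan and the numbers $x$ stored for $\rho$.
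\item For each class $c$, draw a nonnegative integer matrix $A_c$, with a row for each label and a column for each live $\omega$ and for the blank. Its row sums are the $n_{c,\ell}$, and its column sums are the numbers of components of $c$ with each visible type. If $\cE_2$ holds, draw it so that the mean of $A_{c,\ell,\omega}$ is at least $x_{c,\ell,\omega}(\xi)$.
\item In each class $c$, choose uniformly among the labelings that agree with $A_c$. Announce the labels, but not $A_c$.
\end{enumerate}

Step 3 is possible for the following reason. On $\cE_2$, conditions \eqref{eq:supply}, \eqref{eq:row} and \eqref{eq:col} say that the margins of $x_c(\xi)$ are at most the required margins. Both sets of required margins total $N_c$, so $x_c(\xi)$ can be increased to a matrix with exactly these margins. By integrality of the transportation polytope, this matrix is an efficiently computable mixture of integer matrices with the same margins.

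\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are boundedly many classes, labels, summaries and vectors $\rho$, so the running time is as claimed.

Condition on $\cE_1$ and on the partition. By Lemma~\ref{lem:hom}(a), this does not change the law of $z$ and the counts $K_c$, and so it does not change the law of $\rho$ and the matrices $A_c$. The signal $\rho$ has probability $y_\rho$, and it induces the posterior $\rho^+$ on $\xi$.

The joint law of $z$, $\rho$, the matrices, the visible types and the labels is invariant under permuting the components within a class. Given $\rho$, any two possible labelings differ by such permutations. Hence the labeling is independent of $z$ and the matrices, given $\rho$. Moreover, given $\rho$ and the labeling, components with the same class and label are exchangeable. Put $A_{c,\ell,\omega}=0$ when $\omega$ is not live. A component $a$ with class $c$ and label $\ell$ then satisfies
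\[
\Pr[\omega_a=\omega\mid\text{signal}]
\ \ge\ \Pr[(z,\tilde\tau_a)=\omega\mid\text{signal}]
\ =\ \frac{\E[A_{c,\ell,\omega}\mid\rho]}{n_{c,\ell}}
\ \ge\ q_\ell(\omega)-15\beta-\Pr[\neg\cE_2\mid\rho].
\]
The first inequality is Lemma~\ref{lem:hom}(b). The last uses \eqref{eq:row}, \eqref{eq:post} and $\rho^+\ge\rho$.

By Markov's inequality, $\Pr[\neg\cE_2\mid\rho]\le\beta$ with probability $1-o(1)$. In that case Claim~\ref{cl:label}(b) shows that the announced labels meet the plan's count vector with slack $\eps$. The sender therefore earns at least $\sum_\rho y_\rho\val(\rho)-o(1)$. By Lemma~\ref{lem:struct} and the choice of $\eta$, this is at least $\OPT-\eps$.
\end{proof}

\section{Applications}

In this section $f$ denotes a computable function that may change from one statement to the next.

\subsection{Approximate best response}

\begin{corollary}\label{cor:robust}
Suppose that the actions' payoffs are independent given a factor with $m$ values. For all $\delta,\eps>0$, one can implement in time $f(m,\eps)\cdot\poly(|I|)$ a scheme with $\rob_\delta(\varphi)\ge\rob^\star_{\delta+\eps}-\eps$. Moreover, for each prior, the algorithm run with accuracy $\eps^2$ achieves $\rob_\delta(\varphi)\ge\rob^\star_\delta-2\eps$ for all $\delta\in(0,1]$ outside a set of measure at most $\eps$.
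\end{corollary}

\begin{proof}
Take $\gamma\le\eps/3$ with $1/\gamma$ an integer. For each pair $p,v\in[0,1]$ of multiples of $\gamma$, define two regions of points $(s,r)$:
\[
T^{\rm top}_{p,v}=\{s\ge v,\ r\ge p\},\qquad
T^{\rm safe}_{p,v}=\{s\ge v\}\cup\{r\le p-\delta-2\gamma\}.
\]
List the count vector that puts one action in the first region and $n-1$ in the second, with reward $v$.

Suppose a profile has worst-case utility $V$ at tolerance $\delta+3\gamma$. Round $\max_br_b$ down to $p$, and $V$ down to $v$. A best action lies in $T^{\rm top}_{p,v}$, and every other action lies in $T^{\rm safe}_{p,v}$. Hence $\OPT\ge\rob^\star_{\delta+3\gamma}-\gamma$.

Conversely, suppose a profile meets this count vector with slack $\gamma$. Then some action has $r_b\ge p-\gamma$, and every action has $s_a\ge v-\gamma$ or $r_a\le p-\delta-\gamma$. An action of the second kind is not in $\BR_\delta$. So the worst-case utility at tolerance $\delta$ is at least $F_\gamma(X)-\gamma$. Theorem~\ref{thm:main} with accuracy $\gamma$ gives the first claim.

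For the second claim, $\rob^\star_\delta$ is nonincreasing in $\delta$ and lies in $[0,1]$. Hence $\int_0^1(\rob^\star_\delta-\rob^\star_{\delta+\eps^2})\,d\delta\le\eps^2$, and the integrand exceeds $\eps$ on a set of measure at most $\eps$.
\end{proof}

\subsection{Lipschitz objectives and quantal response}

A \emph{logit receiver} with parameter $\lambda\ge0$ takes action $a$ with probability proportional to $e^{\lambda r_a}$.

\begin{corollary}
Let $\Phi:([0,1]^d)^n\to[0,1]$ be efficiently computable, invariant under permuting the components, and $C$-Lipschitz in $\ell_\infty$, with $C\ge1$. One can implement a scheme that maximizes $\E[\Phi(X)]$ up to an additive $\eps$ in time $f(d,m,C,\eps)\cdot\poly(|I|)\cdot n^{O(C/\eps)^d}$. For the sender's utility against a logit receiver, time $f(m,\lambda,\eps)\cdot\poly(|I|)$ suffices.
\end{corollary}

\begin{proof}
Use as regions the cubes of a grid of side $\gamma=1/\lceil3C/\eps\rceil$. List all count vectors, each with the value of $\Phi$ at the cubes' centers as its reward. Then $F_0\ge\Phi-C\gamma/2$ and $F_\gamma\le\Phi+3C\gamma/2$. Apply Theorem~\ref{thm:main} with accuracy $\gamma$.

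The logit objective $\Phi=\sum_as_ae^{\lambda r_a}/\sum_ae^{\lambda r_a}$ is $(1+\lambda)$-Lipschitz. To shorten the list, add the region $[0,1]^2$ and allow at most $\gamma n$ actions in it. Allow each cube only the counts $0$ and $\lceil(1+\gamma)^i\rceil$ for $i\ge0$. Every profile meets such a count vector, and the list has size $O(\gamma^{-1}\log 2n)^{1/\gamma^2}\le f(\gamma)\,n$. Compute each reward from the cubes' centers alone, to precision $\gamma$. The unrestricted actions are chosen with total probability at most $\gamma e^\lambda$. So every profile that meets $h$ with slack $\gamma$ has $|\Phi-v(h)|=O(\gamma e^\lambda)$. Choose $\gamma$ to be a small multiple of $\eps e^{-\lambda}$.
\end{proof}

For example, consider a position auction with click rates $b_1\ge\dots\ge b_n\ge b_{n+1}=0$, in which bidders learn about their values only through the signal. The VCG revenue is $\sum_{j<n}j(b_j-b_{j+1})X_{(j+1)}$, where $X_{(j)}$ is the $j$th largest posterior mean. After division by $\sum_jb_j$, this objective is anonymous and $1$-Lipschitz. It therefore has an additive PTAS.

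\subsection{Public persuasion of voters}

Let the components be voters, and let $\theta_a$ list voter $a$'s utilities for voting for each of $d$ candidates. The sender's utility is any $[0,1]$-valued function of the vote totals, given as a table.

\begin{corollary}
In time $f(d,m,\eps)\cdot\poly(|I|)$, one can implement a public scheme that recommends votes, with the following guarantee. If voters follow every recommendation that is within $2\eps$ of a best response, the sender earns at least the optimal value of exactly persuasive public signaling, minus $\eps$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $T_t=\{x:\ x_t\ge x_{t'}\ \forall t'\}$, and recommend the assignment named in the signal. Candidate $t$ is within $2\eps$ of a best response at any point within $\eps$ of $T_t$.
\end{proof}

\section{Hardness of the black-box model}

A \emph{black-box scheme} with $M$ samples is a randomized map from the realized state and $M$ independent samples of the prior to a countable set of signals. It has no other access to the prior. Averaging over the samples gives the induced scheme $\varphi$, which the receiver knows. This is the model of \citep{DX16}. If the payoffs are promised to be independent, our algorithm works in it. The proof is in Appendix~\ref{app}.

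\begin{proposition}\label{prop:samples}
For $m=1$, the guarantee $\E[F_\eps(X)]\ge\OPT-\eps$ of Theorem~\ref{thm:main}, and hence the first guarantee of Corollary~\ref{cor:robust}, can be achieved by an efficient black-box scheme with $f(d,\eps)\cdot n$ samples.
\end{proposition}

Without the promise, exponentially many samples are needed.

\begin{theorem}\label{thm:lb}
Let $\delta\in(0,1]$, $\kappa=1/3000$ and $N=\lfloor e^{n/1600}\rfloor$, with $n$ large. For every black-box scheme with $M\le N/1000$ samples, there is an instance with $n+2$ actions on which
\[
\rob_{(1-\kappa)\delta}(\varphi)\ \le\ \rob^\star_\delta-\kappa/8 .
\]
\end{theorem}

\begin{proof}
The states will come in hidden pairs. A good signal must pool a state with its partner and with almost nothing else, and the sender is unlikely to have sampled the partner.

\textbf{States and utilities.}
A state is a pair $(u,y)$ with $u\in\{0,1,*\}^n$ and $y\in\{+,-\}$. Actions $+$ and $-$ always give the receiver $\delta$. They give the sender $1$ if they match $y$, and $0$ otherwise. Action $i\in[n]$ gives the receiver $\delta\cdot\mathbf 1[u_i=1]$, and gives the sender $\frac12\cdot\mathbf 1[u_i\ne0]$. Both $+$ and $-$ are always best responses, so no posterior is worth more than $1/2$.

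\textbf{The prior.}
Draw $N$ pairs $(u^j,v^j)$ independently, as follows. Pick a uniform string in $\{0,1\}^n$. Make two copies, and in each copy replace each bit by $*$ independently with probability $3/4$. The prior is uniform on the $2N$ states $(u^j,+)$ and $(v^j,-)$.

Call the prior \emph{separated} if, for any ordered two strings from different pairs, at least $n/128$ coordinates have $0$ in the first string and $1$ in the second. The expected number of such coordinates is $n/64$. By a Chernoff bound, the prior is separated with probability at least $1-4N^2e^{-n/512}$, which tends to $1$.

For a separated prior, the state determines $j$, and revealing $j$ earns $1/2$ at tolerance $\delta$. Indeed, action $i$ is then in $\BR_\delta$ only if one string of the pair has a $1$ at $i$, and in that case neither has a $0$ there. So $\rob^\star_\delta=1/2$.

Call a signal \emph{good} if its worst-case utility at tolerance $(1-\kappa)\delta$ is at least $(1-\kappa)/2$. With indices taken modulo $N$, define
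\[
H_j(\sigma)=\Big(\min\big\{\varphi(\sigma\mid u^j,+),\ \varphi(\sigma\mid v^j,-)\big\}-\max_{1\le i\le7}\varphi(\sigma\mid u^{j+i},+)\Big)_+ .
\]

\begin{claim}\label{cl:one}
For a separated prior, $\Pr[\sigma\text{ is good}]\le\frac5{4N}\sum_j\sum_\sigma H_j(\sigma)$.
\end{claim}

\begin{proof}
Fix a good $\sigma$. Let $p_i(b)$ be the posterior probability that $u_i=b$, and let $\mu_j$ be the posterior mass of pair $j$. If $p_i(1)>\kappa$, then action $i$ is an approximate best response, which forces $p_i(0)\le\kappa$. So $p_i(0)p_i(1)\le\kappa$ for all $i$. Viewing this product as a probability over two independent draws from the posterior, separation gives
\[
\kappa\ \ge\ \frac1n\sum_ip_i(0)p_i(1)\ \ge\ \frac{1-\sum_j\mu_j^2}{128}\ \ge\ \frac{1-\max_j\mu_j}{128}.
\]
So some pair $j$ has mass at least $1-128\kappa$. Each value of $y$ has posterior probability at least $(1-\kappa)/2$. Hence each state of pair $j$ exceeds every state outside the pair in posterior probability by at least $(1-\kappa)/2-256\kappa\ge2/5$. By Bayes' rule, $H_j(\sigma)\ge\frac25\cdot2N\Pr[\sigma]$. Sum over the good signals.
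\end{proof}

\begin{claim}\label{cl:two}
For each $j$, the expectation of $\sum_\sigma H_j(\sigma)$ over the random prior is at most $3/8+144M/N$.
\end{claim}

\begin{proof}
Let $\psi$ be the scheme induced when the samples are drawn from the prior with pairs $j,\dots,j+7$ removed. For every state, the signal distributions under $\varphi$ and $\psi$ are within $16M/N$ in $\ell_1$. The definition of $H_j$ involves nine states. So replacing $\varphi$ by $\psi$ changes $\sum_\sigma H_j(\sigma)$ by at most $144M/N$. Condition on all other pairs. This fixes $\psi$ on all possible states, and leaves the eight pairs independent.

We need a correlation bound for a random pair $(u,v)$. For functions $g,g'$ of a single coordinate, put $\Delta_g=(g(1)-g(0))/2$. Then $\mathrm{Cov}(g(u_i),g'(v_i))=\Delta_g\Delta_{g'}/16$ and $\mathrm{Var}(g(u_i))\ge\Delta_g^2/4$. So the maximal correlation of $(u_i,v_i)$ is at most $1/4$. The maximal correlation of $n$ independent copies of a pair equals that of one copy \citep{Wit}. Hence events about $u$ and about $v$, of probabilities $p$ and $p'$, occur together with probability at most $pp'+\sqrt{pp'}/4\le pp'+(p+p')/8$.

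Fix $\sigma$. For $t\ge0$, let $p_t=\Pr_u[\psi(\sigma\mid u,+)>t]$ and $p'_t=\Pr_v[\psi(\sigma\mid v,-)>t]$. With $\psi$ in place of $\varphi$, the value $H_j(\sigma)$ is the measure of the set of $t$ that are below the minimum and not below the maximum. Since $p(1-p)^7\le1/8$, its expectation is at most
\[
\int_0^\infty\Big(p_tp'_t+\frac{p_t+p'_t}8\Big)(1-p_t)^7\,dt\ \le\ \int_0^\infty\frac{p_t+2p'_t}8\,dt .
\]
Finally, $\sum_\sigma\int p_t\,dt=\sum_\sigma\E_u[\psi(\sigma\mid u,+)]=1$, and likewise for $p'_t$. The total is $3/8$.
\end{proof}

By Claims~\ref{cl:one} and~\ref{cl:two}, the expectation of $\Pr[\sigma\text{ is good}]\cdot\mathbf 1[\text{separated}]$ is at most $\frac54(0.375+0.144)<0.65$. For large $n$, some separated prior therefore has $\Pr[\sigma\text{ is good}]\le3/4$. On this prior, the robust utility at tolerance $(1-\kappa)\delta$ is at most $\frac12-\frac14\cdot\frac\kappa2$.
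\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:samples}}\label{app}

Take $\gamma\le\eps/8$ with $1/\gamma$ an integer. Round the payoffs down to the grid of mesh $\gamma$, which has $k'=(1+1/\gamma)^d$ points, and let $P$ be their joint law. Rounding moves every posterior mean by at most $\gamma$. A scheme for the original instance becomes a scheme for $P$ by averaging over the payoffs given their rounded values. Hence $\sup_\varphi\E_P[F_\gamma]\ge\OPT$.

Let $\widehat P$ be the product of the empirical marginals from $M=nk'/\gamma^6$ samples. For each marginal, the squared Hellinger distance satisfies $\E\sum(\sqrt{\hat p}-\sqrt p)^2\le\E\sum(\hat p-p)^2/p\le k'/M$. This distance is subadditive over products, and its square root bounds total variation. So the total variation distance $\zeta$ between $P$ and $\widehat P$ has mean at most $\gamma^3$, and $\zeta\le\gamma^2$ with probability at least $1-\gamma$.

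Suppose that $\zeta\le\gamma^2$, and fix any scheme. The two joint laws of state and signal are within $\zeta$. So the two posteriors given the signal are within $2\zeta$ on average, and within $\gamma$ except with probability $2\gamma$. Therefore, for every $\alpha\ge0$,
\[
\E_P[F_{\alpha+\gamma}]\ge\E_{\widehat P}[F_\alpha]-3\gamma
\qquad\text{and}\qquad
\E_{\widehat P}[F_{\alpha+\gamma}]\ge\E_P[F_\alpha]-3\gamma .
\]
In particular, $\sup_\varphi\E_{\widehat P}[F_{2\gamma}]\ge\OPT-3\gamma$.

The sender announces $\widehat P$, which is independent of the state. She then runs the scheme of Theorem~\ref{thm:main} for $\widehat P$, with accuracy $\gamma$ and with all regions enlarged by $2\gamma$. Outside the support of $\widehat P$ she sends a separate signal. This scheme has $\E_{\widehat P}[F_{3\gamma}]\ge\OPT-4\gamma$, and so $\E_P[F_{4\gamma}]\ge\OPT-7\gamma$. Undoing the rounding and accounting for the event $\zeta>\gamma^2$ gives $\E[F_{5\gamma}(X)]\ge\OPT-8\gamma$, as required. \qed

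\end{document}
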